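# On the exact error and the phase transitions of sliced inverse regression in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Zhao and Liu showed that sliced inverse regression (SIR) with few slices is consistent when $\rho=\lim p/n$ is zero, and inconsistent in a Gaussian single index model when $\rho>0$. We compute the limiting error of every SIR direction. The result covers multiple index models, arbitrary covariance matrices, non-Gaussian predictors with dependent coordinates, and any number $H\le n/2$ of slices. It exhibits a second phase transition. Let $\alpha=\lim H/n$ and suppose $\rho+\alpha<1$. A direction of signal strength $\lambda$ is estimated by a vector asymptotically orthogonal to the central space exactly when $\lambda^2\le\rho\alpha/((1-\rho)(1-\alpha))$. SIR is consistent if and only if $\rho=0$ or every signal strength equals one. For Gaussian predictors with $\log n=o(p)$ and $p=o(n)$, we also let $\lambda$ vanish, and show that consistency is equivalent to $n\lambda/(p+\sqrt{pH})\to\infty$.

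*MSC:* Primary 62J02; secondary 62H25, 60B20.
*Keywords:* dimension reduction, phase transition, random matrix theory, sliced inverse regression.

## 1. Introduction.

Given a response $y$ and a predictor $x\in\mathbb R^p$, sufficient dimension reduction seeks the smallest subspace such that $y$ depends on $x$ only through the projection of $x$ onto it. This is the central space. Sliced inverse regression (Li, 1991) estimates it from the means of $x$ over $H$ slices of a sample of size $n$. For fixed $p$, Hsing and Carroll (1992) and Zhu and Ng (1995) showed that slices as small as two observations suffice. Zhu, Miao and Peng (2006) allowed $p=o(\sqrt n)$.

Lin, Zhao and Liu (2018), hereafter LZL, identified $\rho=\lim p/n$ as a phase transition parameter. For sub-Gaussian predictors, a sliced stable central curve and at most logarithmically many slices, they proved consistency when $\rho=0$. For a single index model with $x\sim N(0,I)$, they proved that the expected angular error exceeds an unspecified constant when $\rho>0$. Later work found minimax rates and sparse estimators (Lin, Zhao and Liu, 2019; Tan, Shi and Yu, 2020; Lin, Li, Huang and Liu, 2021). Huang, Tian and Lin (2023) weakened sliced stability and let the structural dimension grow. Wang, Yu and Zhu (2021) obtained the dichotomy of LZL for cumulative slicing, and observed that SIR becomes sensitive to $H$ in high dimensions.

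These results determine orders of magnitude. They do not say how large the error is when $\rho>0$, or how many slices are too many. We answer both questions. Theorem 1 proves consistency at $\rho=0$ for every $H\le n/2$ under a weak tail condition. Theorem 2, the main result, gives the limit of each eigenvalue and each angle when $\rho>0$. Theorem 3 gives the limiting angle for vanishing signals.

The closest exact results concern canonical correlation analysis (CCA), of which SIR is the case where one set of variables consists of slice indicators. Bao, Hu, Pan and Zhou (2019) found the threshold and the outlying eigenvalues of Gaussian CCA, and Ma and Yang (2023) extended them to models with independent entries. Bykhovskaya and Gorin (2023) found the angles above the threshold, for Gaussian data and under four-moment matching; see also Pu, Zhang and Hu (2026). For known covariance, the relevant formulas are those of the spiked covariance model (Paul, 2007); see Fan, Johnstone and Sun (2018) for Gaussian random effects models.

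Our threshold and limits have the same algebraic form as in these models, and we claim no novelty for the form. The contribution is to prove them for sliced data, with non-Gaussian dependent coordinates, for slices of every size, and at and below the threshold. Rotation invariance and independent entries are both unavailable in this setting. We use instead the barrier method of Batson, Spielman and Srivastava (2012), in the random form of Srivastava and Vershynin (2013), with the regularity shifts of Chafaï and Tikhomirov (2018). Those papers add positive rank one matrices. Our key lemma adds indefinite blocks that are not identically distributed.

Section 2 fixes notation. Section 3 treats signals of constant strength, Section 4 treats weak signals, and Section 5 concludes. The proofs are in the appendices.

## 2. Preliminaries and notations.

### 2.1. Sliced inverse regression

We observe $n$ independent copies of $(y,x)$, whose law may depend on $n$. Assume that $\mathbb Ex=0$ and that $\Sigma=\operatorname{var}(x)$ is invertible. Put $m(y)=\mathbb E[x\mid y]$ and $\Lambda=\operatorname{var}(m(y))$. Under the linearity and coverage conditions of Li (1991), the central space is $\Sigma^{-1}\operatorname{col}(\Lambda)$. Its dimension $d$ is fixed throughout.

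Let $n=cH$ with an integer $c\ge2$. Sort the sample by the response, breaking ties at random, and cut it into $H$ slices of size $c$. With $\bar x_h$ the mean of slice $h$, set
$$\widehat\Lambda_H=\frac1H\sum_h\bar x_h\bar x_h^\top,\qquad \widehat\Sigma=\frac1n\sum_i x_ix_i^\top .$$
We study the $d$ leading solutions of the two eigenproblems
$$\widehat\Lambda_H\hat\beta_j=\hat t_j\widehat\Sigma\hat\beta_j,\qquad \widehat\Lambda_H\tilde\beta_j=\tilde t_j\Sigma\tilde\beta_j .$$
The first is the usual SIR estimator. The second uses the true covariance and is the subject of the inconsistency theorem of LZL. Both are affine equivariant, and we measure angles in the inner product defined by $\Sigma$. **We may therefore assume $\Sigma=I$ from now on.** An estimator is consistent for a subspace $\mathcal S$ if the projection onto the span of its $d$ directions, minus the projection onto $\mathcal S$, tends to zero in probability in operator norm.

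### 2.2. Further notations.

Write $\rho_n=p/n$ and $\alpha_n=H/n=1/c$. Let $X$ be the sorted $n\times p$ data matrix and $P$ the orthogonal projection that averages within slices, so that $\widehat\Lambda_H=X^\top PX/n$. The matrix $P_0=P-\alpha_nI$ has zero diagonal.

Let $\mathcal Y$ be generated by the responses and the tie-breaking. Given $\mathcal Y$, the rows of $X$ are independent. Put $\bar X=\mathbb E[X\mid\mathcal Y]$, with rows $m_i$, and
$$\Gamma_n=\frac{\bar X^\top P_0\bar X}{n(1-\alpha_n)} .$$
This is the average of $m_im_j^\top$ over pairs $i\ne j$ in a common slice.

We use $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the semidefinite order. The constant $C$ may change from line to line. "With high probability" means with probability tending to one, and limits of random quantities are in probability.

## 3. Consistency and exact error of SIR.

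We use the following conditions, with constants that do not depend on $n$.

- **(B1) Tail condition.** There are $C_0,\eta>0$ such that $\mathbb P(\|\Pi x\|^2>t)\le C_0t^{-1-\eta}$ for every orthogonal projection $\Pi$ and every $t>C_0\operatorname{rank}\Pi$.
- **(B2) Quadratic form condition.** There is $\kappa(y)\ge1$ with $\mathbb E\kappa(y)\le C_0$ such that, for every symmetric $A$,
$$\mathbb E\big[(x^\top Ax-\operatorname{tr}A)^4\mid y\big]\le\kappa(y)\|A\|_F^4 .$$
- **(B3) Signal condition.** There are deterministic $1\ge\lambda_1\ge\dots\ge\lambda_d>0$ and an orthonormal $V=(\beta_1,\dots,\beta_d)$ such that $\Gamma=\sum_j\lambda_j\beta_j\beta_j^\top$ satisfies $\|\Gamma_n-\Gamma\|=o_P(\lambda_d)$. We write $\mathcal S=\operatorname{col}(V)$.

**Remark 1.** Condition (B1) is that of Srivastava and Vershynin (2013). It holds for sub-Gaussian vectors, and it follows from (B2) by Markov's inequality.

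For examples of (B2), recall that independent standardized coordinates with bounded $2k$-th moments satisfy $\mathbb E|x^\top Ax-\operatorname{tr}A|^k\le C\|A\|_F^k$ (Bai and Silverstein, 2010, Lemma B.26).

- (a) Every multiple index model with Gaussian $x$ satisfies (B2), with $\kappa(y)=C(1+\mathbb E[\|z\|^8\mid y])$, where $z$ is the vector of standardized indices. Split $A$ into blocks to see this.
- (b) Suppose $\mathbb E(x^\top Ax-\operatorname{tr}A)^8\le C\|A\|_F^8$, as holds for independent coordinates with sixteen bounded moments, or under a Poincaré inequality. By Cauchy–Schwarz, (B2) holds whenever the $\chi^2$ divergence of the law of $x$ given $y$ from the law of $x$ has bounded mean. This includes every response with boundedly many values.

Condition (B3) takes the place of sliced stability. The next lemma shows that it requires no smoothness. Let $U$ be the randomized probability integral transform of $y$, which is uniform on $[0,1]$.

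**Lemma 1.** *Suppose $m(y)\in\operatorname{col}(V)$, as the linearity condition ensures when $V$ spans the central space. Write $V^\top m(y)=(\operatorname{tr}\Lambda)^{1/2}g_n(U)$, and suppose $\{g_n\}$ is relatively compact in $L^2[0,1]$. If $H\to\infty$, then $\|\Gamma_n-\Lambda\|=o_P(\operatorname{tr}\Lambda)$. If $H$ is fixed, the same holds with $\Lambda_H=\operatorname{var}(\mathbb E[x\mid\lceil HU\rceil])$ in place of $\Lambda$ on the left.*

Compactness is automatic when the law of $(y,V^\top x)$ does not depend on $n$. It also follows from sliced stability, which makes the $g_n$ uniformly approximable by step functions. In the usual setting, therefore, $\mathcal S$ is the central space and the $\lambda_j$ are the nonzero eigenvalues of $\Lambda$ or $\Lambda_H$.

**Theorem 1.** *Assume (B1) and $p/n\to0$. For every choice of $H\le n/2$,*
$$\mathbb E\big\|\widehat\Lambda_H-\alpha_nI-(1-\alpha_n)\Gamma_n\big\|\to0 .$$
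*If (B3) also holds with $\lambda_d$ bounded away from zero, both estimators are consistent for $\mathcal S$.*

The error bound of LZL tends to zero only if $H^2p/n\to0$. Theorem 1 removes this restriction, together with sub-Gaussianity. We now turn to the main result.

**Theorem 2.** *Assume (B2) and (B3). Suppose $p/n\to\rho\in(0,\infty)$, $H/n\to\alpha\in[0,1/2]$, and each $\lambda_j$ has a positive limit, again written $\lambda_j$. Let $1\le j\le d$.*

*(i) Suppose $\rho+\alpha<1$, and put*
$$\lambda_*=\sqrt{\frac{\rho\alpha}{(1-\rho)(1-\alpha)}},\qquad \bar\lambda_j=\max(\lambda_j,\lambda_*).$$
*Then $\hat t_j\to(\alpha+(1-\alpha)\bar\lambda_j)(1-\rho+\rho/\bar\lambda_j)$. If $\lambda_j>\lambda_*$, then*
$$\tan^2\angle(\hat\beta_j,\mathcal S)\to\frac{\rho(1-\lambda_j)\big(\alpha+(1-\alpha)\lambda_j\big)}{(1-\rho)(1-\alpha)\lambda_j^2-\rho\alpha}.\tag{1}$$
*If $\lambda_j\le\lambda_*$, then $\angle(\hat\beta_j,\mathcal S)\to\pi/2$.*

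*(ii) For every $\rho$, put $\delta_j=(1-\alpha)\lambda_j$ and $\bar\delta_j=\max(\delta_j,\sqrt{\rho\alpha})$. Then $\tilde t_j\to(\alpha+\bar\delta_j)(1+\rho/\bar\delta_j)$ and*
$$\cos^2\angle(\tilde\beta_j,\mathcal S)\to\frac{(\delta_j^2-\rho\alpha)_+}{\delta_j(\delta_j+\rho)}.\tag{2}$$

When $H=o(n)$, the two limits reduce to
$$\tan^2\angle(\hat\beta_j,\mathcal S)\to\frac{\rho}{1-\rho}\cdot\frac{1-\lambda_j}{\lambda_j},\qquad \tan^2\angle(\tilde\beta_j,\mathcal S)\to\frac{\rho}{\lambda_j}.$$
In particular, the expected angle that LZL bound from below converges to $\arctan\sqrt{\rho/\lambda_1}$.

**Corollary 1.** *Assume (B2) and (B3), with positive limits $\lambda_j$, and let $\rho\ge0$ and $\rho+\alpha<1$. The SIR estimator $(\hat\beta_j)$ is consistent if and only if $\rho=0$ or $\lambda_d=1$. The estimator $(\tilde\beta_j)$ is consistent if and only if $\rho=0$.*

**Remark 2.** The exception $\lambda_d=1$ does occur. Take Gaussian $x$, $y=\beta^\top x$ and $H\to\infty$. The usual SIR estimator is then consistent for every $\rho<1-\alpha$. Thus the criterion $\rho=0$ of LZL is exact for known covariance, but needs this qualification when the sample covariance is used.

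**Remark 3 (Choice of $H$).** For a fixed model, all choices with $H\to\infty$ and $H=o(n)$ give the same limiting error, and the right side of (1) increases with $\alpha$. For example, take $y=x(1)+\epsilon$ with standard Gaussian $x$ and $\epsilon$, so that $\lambda_1=1/2$, and let $\rho=1/5$. The limiting angle is $26.6^\circ$ for such choices, $30.4^\circ$ for slices of size ten, and $90^\circ$ for slices of size two.

## 4. SIR with weak signals.

When $\rho=0$, SIR can still fail if the signal vanishes. For bounded $H$, the minimax theory of Lin et al. (2021) identifies $p/(n\lambda_d)$ as the relevant ratio. The next theorem gives the limiting error for every $H$.

**Theorem 3.** *Let $x$ be Gaussian, let (B3) hold, and let $y$ be independent of $x$ given $V^\top x$. Assume $\lambda_1\le C\lambda_d$, $d\le H\le n/2$, $p/n\to0$ and $p/\log n\to\infty$. Then for $1\le j\le d$,*
$$\cos^2\angle(\hat\beta_j,\mathcal S)-\frac{\big((n-H)\lambda_j^2-pH/n\big)_+}{\lambda_j\big((n-H)\lambda_j+p\big)}\to0 .\tag{3}$$
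*In particular, SIR is consistent if and only if $n\lambda_d/(p+\sqrt{pH})\to\infty$.*

Up to order $p$ slices can thus be used without changing the condition for consistency. With slices of bounded size, the required sample size rises from order $p/\lambda_d$ to order $p/\lambda_d^2$.

## 5. Conclusion.

The limiting error of SIR is an explicit function of $p/n$, $H/n$ and the signal strength. There are two transitions: one at which consistency is lost, and one at which a direction is lost entirely. Our results are limits for fixed $d$. They do not replace the finite-sample bounds available for growing $d$ or for sparse estimators. We have not treated $\hat\beta_j$ when $\rho+\alpha\ge1$, or Theorem 3 for non-Gaussian predictors.

# Appendices

## A. The Key Lemma.

In this appendix $p\to\infty$. Let $X_1,\dots,X_N$ be random matrices with $p$ columns and at most $C$ rows each, with all rows independent. Let $T_h$ be deterministic symmetric matrices. Assume there are numbers $\omega_h\ge1$ such that, for every row $x$ of $X_h$ and every symmetric $A$,
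$$\|x^\top Ax-\operatorname{tr}A\|_{L^4}\le\omega_h\|A\|_F,\qquad \|T_h\|\le\frac Cp,\qquad\sum_h\omega_h^4\|T_h\|^2\le\frac Cp.\tag{A.1}$$
Call $\psi>0$ *admissible* if $I+p\psi T_h\succeq\eta_0I$ for all $h$ and some constant $\eta_0>0$. For such $\psi$, put
$$T_h^\psi=T_h(I+p\psi T_h)^{-1},\qquad D_h(\psi)=\mathbb E[X_h^\top T_h^\psi X_h].$$
Note that $D_h(\psi)$ decreases with $\psi$.

By (A.1), $\|x^\top Fx\|_{L^4}\le2\omega_h\operatorname{tr}F$ for $F\succeq0$. Applying this twice gives $\|x^\top Ax'\|_{L^4}\le2\omega_h\|A\|_F$ for distinct rows $x,x'$ of $X_h$. Hence
$$\Big\|\,\|X_hAX_h^\top-(\operatorname{tr}A)I\|\,\Big\|_{L^4}\le C\omega_h\|A\|_F,\qquad \big\|\,\|X_hA\|_F^2\,\big\|_{L^4}\le C\omega_h\|A\|_F^2,\tag{A.2}$$
where $A$ need not be symmetric in the second bound. Also $\|D_h(\psi)\|\le C\omega_h\|T_h\|\le Cp^{-3/4}$.

**Lemma 2.** *Let $\psi$ be admissible, and put $E_k=\sum_{h\le k}(X_h^\top T_hX_h-D_h(\psi))$.*

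*i) For each $b>1/\psi$, with high probability $E_k\succeq-bI$ for all $k$.*

*ii) Let $B\succ0$ be deterministic with $p^{-1}\operatorname{tr}B^{-1}\to\psi$. Suppose that for some $\eta>0$, with high probability $B+E_k\succeq\eta I$ for all $k\ge0$. Then $\operatorname{tr}F\big((B+E_N)^{-1}-B^{-1}\big)\to0$ for every deterministic $F\succeq0$ with $\operatorname{tr}F\le1$.*

### A.1. Proof of Lemma 2 i).

Write $D_k=D_k(\psi)$. Fix $b'\in(1/\psi,b)$ and put $A_0=b'I$. Given $A_{k-1}$, let $s_k$ be the least $s\ge0$ for which $A_{k-1}-D_k+sI$ is positive definite and its inverse has squared Frobenius norm at most $p^{5/4}$. Define
$$R_k=(A_{k-1}-D_k+s_kI)^{-1},\qquad A_k=R_k^{-1}+X_k^\top T_kX_k .$$
Then $R_k$ depends only on $X_1,\dots,X_{k-1}$, and either $s_k=0$ or $\operatorname{tr}R_k^2=p^{5/4}$. Put
$$\xi_k=\operatorname{tr}R_k^2(D_k-X_k^\top T_k^\psi X_k),\quad e_k=\|X_kR_kX_k^\top-(\operatorname{tr}R_k)I\|,\quad \zeta_k=e_k\|T_k\|^2\|X_kR_k\|_F^2 .$$
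The $\xi_k$ are martingale differences. By (A.1), (A.2) and $\|R_k\|_F^2\le p^{5/4}$,
$$\sum_k\mathbb E\xi_k^2\le Cp^{3/2},\qquad\sum_k\mathbb E\zeta_k\le Cp^{7/8},\qquad\sum_k\mathbb E(e_k\|T_k\|)^4\le Cp^{-1/2}.$$
By the inequalities of Doob and Markov, the following holds with high probability for all $k$:
$$\Big|\sum_{h\le k}\xi_h\Big|+2\eta_0^{-2}\sum_{h\le k}\zeta_h\le p^{9/10},\qquad e_k\|T_k\|\le\eta_0/2 .$$
On this event, we show by induction that for large $p$ we have $A_k\succ0$ and
$$\operatorname{tr}A_k^{-1}+p^{5/4}\sum_{h\le k}s_h\le\frac p{b'}+\sum_{h\le k}(\xi_h+2\eta_0^{-2}\zeta_h).\tag{A.3}$$

Assume this for $k-1$. Convexity of $A\mapsto\operatorname{tr}A^{-1}$, with the tangent taken at $R_k^{-1}$, gives
$$\operatorname{tr}R_k\le\operatorname{tr}A_{k-1}^{-1}+\operatorname{tr}R_k^2D_k-s_kp^{5/4}.\tag{A.4}$$
The right side is at most $p/b'+p^{9/10}+Cp^{1/2}\le p\psi$. Hence $X_kR_kX_k^\top\preceq\gamma I$ with $\gamma=p\psi+e_k$. Moreover $I+\gamma T_k\succeq(\eta_0/2)I$, so
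$$T_k(I+\gamma T_k)^{-1}\succeq T_k^\psi-2\eta_0^{-2}e_k\|T_k\|^2I .$$
Lemma 5 in Appendix D now gives $A_k\succ0$ and
$$\operatorname{tr}A_k^{-1}\le\operatorname{tr}R_k-\operatorname{tr}R_k^2X_k^\top T_k^\psi X_k+2\eta_0^{-2}\zeta_k .$$
Together with (A.4), this proves (A.3).

By (A.3), $\sum_hs_h\le Cp^{-1/4}$. Since $A_k=(b'+\sum_{h\le k}s_h)I+E_k$ is positive definite, the claim follows. $\square$

### A.2. Proof of Lemma 2 ii).

Now let $A_k=B+E_k$. Put $R_k=(A_{k-1}-D_k)^{-1}$ if $A_{k-1}\succeq\eta I$, and $R_k=0$ otherwise. Then $\|R_k\|\le2/\eta$ for large $p$. Let $G_k=X_kR_kX_k^\top$ and $e_k=\|G_k-(\operatorname{tr}R_k)I\|$.

Taking $A=I$ in (A.1) and using $\sum_k\omega_k^4\|T_k\|^4p^2\to0$, we get $\max_k\|T_k\|\|X_k\|_F^2\le C$ with high probability. We work on this event, and on the event that $A_k\succeq\eta I$ for all $k$. The resolvent and Woodbury identities give
$$A_{k-1}^{-1}=R_k-R_kD_kR_k+O(\|D_k\|^2),\qquad A_k^{-1}=R_k-R_kX_k^\top\widetilde T_kX_kR_k,$$
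where
$$\widetilde T_k=(I+T_kG_k)^{-1}T_k=T_k-T_kX_kA_k^{-1}X_k^\top T_k .$$
The last expression shows that $\|\widetilde T_k\|\le C\|T_k\|$, and the first gives $\widetilde T_k-T_k^\psi=\widetilde T_k(p\psi I-G_k)T_k^\psi$. Put $u_k=|p^{-1}\operatorname{tr}A_k^{-1}-\psi|$. Since $|\operatorname{tr}R_k-\operatorname{tr}A_{k-1}^{-1}|\le Cp^{1/4}$,
$$\|\widetilde T_k-T_k^\psi\|\le C\|T_k\|^2(e_k+p^{1/4}+pu_{k-1}).$$
Define
$$\xi_k(F)=\operatorname{tr}R_kFR_k(D_k-X_k^\top T_k^\psi X_k),\qquad \pi_k(F)=p\|T_k\|^2\|X_kR_kF^{1/2}\|_F^2 .$$
The preceding displays give
$$\big|\operatorname{tr}F(A_k^{-1}-A_{k-1}^{-1})-\xi_k(F)\big|\le C\|D_k\|^2+C\pi_k(F)\big(e_k/p+p^{-3/4}+u_{k-1}\big).$$
The $\xi_k(F)$ are martingale differences. By (A.1) and (A.2),
$$\sum_k\big(\mathbb E\xi_k(F)^2+\|D_k\|^2\big)\le\frac Cp,\qquad\sum_k\mathbb E\pi_k(F)\le C,\qquad\sum_k\mathbb E\frac{\pi_k(F)e_k}p\le\frac C{\sqrt p}.$$
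Therefore, uniformly in $k$,
$$|\operatorname{tr}F(A_k^{-1}-B^{-1})|\le o_P(1)+C\sum_{h\le k}\pi_h(F)u_{h-1}.$$
Take $F=I/p$. The discrete Gronwall inequality gives $\max_ku_k\le o_P(1)\exp(C\sum_h\pi_h(I/p))=o_P(1)$. Substituting this back proves the claim for every $F$. $\square$

### A.3. Schur complements.

Let $V$ be a deterministic $p\times d$ matrix with orthonormal columns, where $d\ge0$ is fixed. For a symmetric matrix $K$, let $K^\circ$ be its compression to $\operatorname{col}(V)^\perp$. If $K^\circ\succ0$, the Schur complement $\mathcal M(K)$ is the $d\times d$ matrix given by
$$u^\top\mathcal M(K)u=\min_{b\perp V}(Vu+b)^\top K(Vu+b).$$
It is increasing in $K$.

**Lemma 3.** *Let $K=\mu I+\sum_hX_h^\top T_hX_h$. Suppose that for each $\psi$ near an admissible $\psi_0$,*
$$\mu I+\sum_hD_h(\psi)=VM(\psi)V^\top+f(\psi)(I-VV^\top)+o(1)$$
*in operator norm, where $M(\psi)$ is bounded and $f$ does not depend on $p$. Suppose $f(\psi_0)=1/\psi_0$ and $f'(\psi_0)+\psi_0^{-2}>0$. Then for some $\eta>0$, $K^\circ\succeq\eta I$ with high probability, and*
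$$\mathcal M(K)-M(\psi_0)\to0,\qquad p^{-1}\operatorname{tr}(K^\circ)^{-1}\to\psi_0 .$$

*Proof.* Choose an admissible $\psi_1>\psi_0$ and $\eta>0$ with $f(\psi_1)>1/\psi_1+3\eta$. Choose a constant $\theta$ with $M(\psi_i)+\theta I\succeq f(\psi_i)I$ for $i=0,1$. Put
$$B=\mu I+\sum_hD_h(\psi_0)+\theta VV^\top,$$
so that $B\succ0$ for large $p$ and $p^{-1}\operatorname{tr}B^{-1}\to\psi_0$. Define $E_k$ using $\psi_0$.

Apply Lemma 2 i) at $\psi_1$ with $b=1/\psi_1+\eta$, and recall that $D_h(\psi_1)\preceq D_h(\psi_0)$. With high probability, for all $k$,
$$B+E_k\succeq B-bI+\sum_{h\le k}\big(D_h(\psi_1)-D_h(\psi_0)\big)\succeq\mu I+\sum_hD_h(\psi_1)+\theta VV^\top-bI\succeq\eta I .$$
So Lemma 2 ii) applies to $B+E_N=K+\theta VV^\top$. The $V$-block of the inverse of this matrix is $(\mathcal M(K)+\theta I)^{-1}$, and the $V$-block of $B^{-1}$ is $(M(\psi_0)+\theta I)^{-1}+o(1)$. This gives the first limit. The trace of the inverse differs from $\operatorname{tr}(K^\circ)^{-1}$ by at most $d/\eta$, which gives the second. $\square$

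## B. Proofs of theorems in Section 3.

### B.1. Proof of Theorem 1.

Under (B1), Theorem 1.1 of Srivastava and Vershynin (2013) states that $\mathbb E\|\widehat\Sigma-I\|\le\varepsilon$ whenever $\varepsilon\in(0,1)$ and $n\ge C\varepsilon^{-2-2/\eta}p$. Thus $\mathbb E\|\widehat\Sigma-I\|\to0$. It remains to show that
$$\mathbb E\|X^\top P_0X-\bar X^\top P_0\bar X\|=o(n).$$
Since $P_0$ has zero diagonal, the second matrix is the conditional mean of the first. It suffices to bound the quadratic form on a $1/4$-net $\mathcal N$ of the unit sphere with at most $9^p$ points.

For $v\in\mathcal N$, let $\xi=Xv$, and let $\xi'$ be $\xi$ with its entries clipped to $[-b,b]$. By (B1), the second moment of $v^\top x$ clipped at $b$ is at least $1-\eta_b$, where $\eta_b\to0$ as $b\to\infty$, uniformly in $v$ and $n$. We have $\|\xi-\xi'\|^2\le\|\xi\|^2-\|\xi'\|^2$. Hoeffding's inequality and a union bound therefore give
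$$\mathbb E\max_v\|\xi-\xi'\|^2/n\le\mathbb E\|\widehat\Sigma-I\|+\eta_b+Cb^2\sqrt{p/n}.$$
As $\|P_0\|\le1$, Cauchy–Schwarz gives
$$\mathbb E\max_v|\xi^\top P_0\xi-\xi'^\top P_0\xi'|/n\le2\sqrt{\eta_b}+o(1).$$
By Jensen's inequality, the same bound holds for the conditional means given $\mathcal Y$.

The absolute row sums of $P_0$ are at most one. Changing one observation thus changes $\xi'^\top P_0\xi'/n$ by at most $4b^2/n$. By McDiarmid's inequality given $\mathcal Y$, the expected maximum over $\mathcal N$ of its deviation from its conditional mean is at most $Cb^2\sqrt{p/n}$. Let $n\to\infty$ and then $b\to\infty$. Consistency follows from the Davis–Kahan theorem, since $1-\alpha_n\ge1/2$. $\square$

### B.2. From Schur complements to eigenvectors.

Two systems of scalar functions of $(\psi;t,\nu)$ describe the limits.

- **System I** has parameters $\rho>0$ and $\alpha\ge0$ with $\rho+\alpha<1$. Put $a_0=(1+t\rho\psi)^{-1}$, $a_1=(1+(t-1)\rho\psi)^{-1}$, $w=a_0a_1$ and $f=\nu+ta_0-\alpha w$.
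- **System II** has parameters $r,r'\ge0$ with $r+r'>0$. Put $w=(1-r\psi)^{-1}$ and $f=t+\nu-r'\psi w$.

Given $\delta_1\ge\dots\ge\delta_d\ge0$, put $M_j=f-w\delta_j$. A *regular root* is a value $\psi>0$ at which the denominators above are positive, $f=1/\psi$, and $J:=\partial_\psi f+\psi^{-2}>0$.

For $s>s_*$, there is a regular root $\psi=1/(sw)$ at $(t,\nu)=(\vartheta(s),0)$, with the following values.

| | System I | System II |
|---|---|---|
| $s_*^2$ | $\rho\alpha(1-\alpha)/(1-\rho)$ | $r'$ |
| $w$ | $a_0a_1$, with $a_0=1-\rho-\alpha\rho/s$ and $a_1=1-\rho+(1-\alpha)\rho/s$ | $1+r/s$ |
| $\vartheta(s)$ | $(s+\alpha)a_1$ | $s+r+r'/s$ |
| $\psi^2J$ | $(1-\rho)(1-s_*^2/s^2)$ | $1-s_*^2/s^2$ |

These entries are checked by substitution. In System I, the condition $\rho+\alpha<1$ keeps $a_0$ bounded away from zero for $s>s_*$. For the last row, write $f=\nu+(1-\alpha)ta_0+\alpha(t-1)a_1$, which gives
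$$-\rho\psi^2\partial_\psi f=(1-\alpha)(1-a_0)^2+\alpha(1-a_1)^2 .$$
The same two identities hold for $M_j$, with $\tau_j=\alpha+\delta_j$ in place of $\alpha$.

Put $t_*=\lim_{s\downarrow s_*}\vartheta(s)$. In both systems $\vartheta$ is increasing, $sw$ has a finite positive limit as $s\downarrow s_*$, and
$$M_j=w(s-\delta_j),\qquad 0<\vartheta(s)-t_*\le(s-s_*)^2/s .\tag{B.1}$$
By the implicit function theorem, the root extends to a smooth function $\psi(t,\nu)$ near $(\vartheta(s),0)$, with $\partial_\nu\psi=-1/J$. Write $M_j(t,\nu)$ for the value of $M_j$ along this root. Then $\partial_\nu M_j(t,\nu)=1-\partial_\psi M_j/J$. At $s=\delta_j>s_*$ this equals $1+\Theta_j$, where
$$\Theta_j=\frac{\rho\tau_j(1-\tau_j)}{(1-\rho)(\delta_j^2-s_*^2)}\ \text{ in System I},\qquad\Theta_j=\frac{r'+r\delta_j}{\delta_j^2-r'}\ \text{ in System II}.\tag{B.2}$$

**Lemma 4.** *Let $L,S$ be random symmetric matrices with $C^{-1}I\preceq S\preceq CI$ with high probability. Let $t_1\ge t_2\ge\cdots$ and unit vectors $v_j$ solve $Lv_j=t_jSv_j$. Put $K(t,\nu)=tS+\nu I-L$. For one of the two systems, assume:*

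- **(E1)** *For each $s>s_*$ and each $(t,\nu)$ near $(\vartheta(s),0)$, we have $K^\circ\succ0$ with high probability and $\mathcal M(K)\to\operatorname{diag}(M_j(t,\nu))$.*
- **(E2)** *If $\delta_d\le s_*$, then $t_d\ge t_*-o_P(1)$.*

*If $\delta_j>s_*$, then $t_j\to\vartheta(\delta_j)$ and $\|V^\top v_j\|^2\to1/(1+\Theta_j)$. Otherwise $t_j\to t_*$ and $V^\top v_j\to0$.*

*Moreover, (E2) follows from (E1) if $s_*>0$ and $p^{-1}\operatorname{tr}(K^\circ)^{-1}\to\psi(t,\nu)$ at the points in (E1).*

*Proof.* **Eigenvalues.** The number of $t_k$ exceeding $t=\vartheta(s)$ is the number of negative eigenvalues of $K(t,0)$, and hence of its Schur complement. By (B.1), if $s$ differs from every $\delta_j$, this number is $\#\{j:\delta_j>s\}$ with high probability. Together with (E2), this gives the limits of $t_j$.

**Directions with $\delta_j>s_*$.** Since $K$ increases with $t$, (E1) remains valid at the random point $t_j$, with the limit evaluated at $\vartheta(\delta_j)$. Put $u=V^\top v_j$. From $K(t_j,0)v_j=0$ and $K^\circ\succ0$ we get $u\ne0$ and $\mathcal M(K(t_j,0))u=0$. So $u/\|u\|$ is asymptotically supported on $\{k:\delta_k=\delta_j\}$. For small fixed $\nu$ of either sign,
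$$u^\top\mathcal M(K(t_j,\nu))u\le v_j^\top K(t_j,\nu)v_j=\nu .$$
Hence $M_j(\vartheta(\delta_j),\nu)\le\nu/\|u\|^2+o_P(1)$. The left side vanishes at $\nu=0$. Dividing by $\nu$ and letting $\nu\to0$ from each side gives $\|u\|^{-2}\to1+\Theta_j$.

**Directions with $\delta_j\le s_*$.** Let $z_k$ be $S$-orthonormal eigenvectors, with $z_j$ proportional to $v_j$. Their norms are bounded above and below. At $t=\vartheta(s)$,
$$\operatorname{tr}\mathcal M(K(t,0))^{-1}=\sum_k\frac{\|V^\top z_k\|^2}{t-t_k}.$$
Take $s$ close to $s_*$. With high probability, the negative terms are those with $k\le d$ and $\delta_k>s_*$, and their sum is bounded uniformly in such $s$. By (B.1), the left side is at most $d/(w(s-s_*))+o_P(1)$. Multiplying by $t-t_j$ gives
$$\|V^\top z_j\|^2\le\frac{(s-s_*)^2}s\Big(\frac d{w(s-s_*)}+C\Big)+o_P(1).$$
The bound tends to zero as $s\downarrow s_*$.

**The last assertion.** Suppose $t_d<t_*-\eta$ with probability bounded below along a subsequence. On this event and for $t>t_*$, at most $d-1$ eigenvalues of $K(t,0)$ lie below $\eta/C$. By interlacing, the same is true of $K^\circ(t,0)$. Also $\|K^\circ(t,0)^{-1}\|=O_P(1)$, by (E1) at a slightly smaller $t$.

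Comparing the traces at $\nu=0$ and at small $\nu>0$, we obtain $\psi(t,0)-\psi(t,\nu)\le C^2\nu/\eta^2$. Thus $1/J\le C^2/\eta^2$ for all $s>s_*$. This is impossible, since $J\to0$ as $s\downarrow s_*>0$. $\square$

### B.3. Proof of Theorem 2.

**Conditioning.** Put $\kappa_i=\kappa(y_i)$, $\Sigma_i=\mathbb E[x_ix_i^\top\mid\mathcal Y]$ and $\bar\Sigma=n^{-1}\sum_i\Sigma_i$. Taking $A=\Sigma_i-I$ in (B2) gives $\|\Sigma_i-I\|_F\le\kappa_i^{1/4}$. Hence $\|m_i\|^2\le\|\Sigma_i\|\le2\kappa_i^{1/4}$. Before sorting, the $\Sigma_i$ are i.i.d. with mean $I$, so $\mathbb E\|\bar\Sigma-I\|_F^2\le C/n$.

After discarding an event of arbitrarily small probability, we may therefore condition on $\mathcal Y$ and assume
$$\sum_i\kappa_i\le Cn,\qquad\|\bar\Sigma-I\|\to0,\qquad\|\Gamma_n-\Gamma\|\to0 .$$
Then (A.1) holds for any grouping of the rows into blocks of bounded size with $\|T_h\|\le C/n$, taking $\omega_h^4$ to be the sum of the $\kappa_i$ in block $h$.

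If $\rho<1$, apply Lemma 2 i) to single rows. With $T_h=1/n$ and $\psi>1/(1-\rho)$, it bounds $\widehat\Sigma$ from below. With $T_h=-1/n$ and $\psi=1/(2\rho)$, it bounds $\widehat\Sigma$ from above. Thus $C^{-1}I\preceq\widehat\Sigma\preceq CI$ with high probability.

**Reduction to Lemma 4.** For part (i), take $(L,S)=(\widehat\Lambda_H,\widehat\Sigma)$ and System I. For part (ii), take $(L,S)=(\widehat\Lambda_H-\alpha I,I)$ and System II with $(r,r')=(\rho,\rho\alpha)$. In both cases let $\delta_j=(1-\alpha)\lambda_j$. Formulas (1) and (2) are then rearrangements of (B.2), and the eigenvalue limits are read from the table. It remains to verify (E1) and (E2).

In both cases
$$K=\mu I+X^\top(\sigma I-P)X/n,$$
where $(\sigma,\mu)=(t,\nu)$ in part (i) and $(\sigma,\mu)=(0,t+\alpha+\nu)$ in part (ii). Both systems take the form
$$a_0=\frac1{1+\sigma\rho\psi},\quad a_1=\frac1{1+(\sigma-1)\rho\psi},\quad w=a_0a_1,\quad f=\mu+\sigma a_0-\alpha w .$$
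Regular roots persist and move continuously under small changes of $(\sigma,\mu,\alpha)$. Since $\alpha_n=1/c$, either $c$ is eventually constant or $c\to\infty$.

**Case 1: $c$ is constant.** Take the slices as blocks, with $T_h$ the diagonal blocks of $(\sigma I-P)/n$. Then $T_h^\psi$ is the corresponding block of $(\sigma a_0I-wP)/n$, up to $o(1/n)$. Since $\mathbb E[X^\top PX\mid\mathcal Y]/n=\alpha\bar\Sigma+(1-\alpha)\Gamma_n$,
$$\mu I+\sum_hD_h(\psi)=fI-w(1-\alpha)\Gamma+o(1).$$
Lemma 3 gives (E1) and the convergence of the trace. As $s_*>0$, (E2) follows.

**Case 2: $c\to\infty$.** Here $\alpha=s_*=0<\delta_d$, so only (E1) is needed. We bound $\mathcal M(K)$ from both sides.

*Lower bound.* Fix $\ell\ge2$. In each slice choose $\lfloor c/\ell\rfloor$ disjoint groups of size $\ell$ uniformly at random, and leave the other rows as singletons. Let $Q$ average within groups and fix the singletons. Then $Q\succeq P$, so
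$$K\succeq\mu I+X^\top(\sigma I-Q)X/n .$$
For a group $g$, let $\Xi_g$ be the average of $m_im_j^\top$ over $i\ne j$ in $g$, and put $\Gamma^Q=(\ell/n)\sum_g\Xi_g$. There are $o(n)$ singletons, and their contribution is negligible by Hölder's inequality. So, given the groups, $X^\top QX/n$ has mean
$$\ell^{-1}\bar\Sigma+(1-\ell^{-1})\Gamma^Q+o(1).$$

Averaging over the groups gives $\mathbb E\Gamma^Q=(1-o(1))\Gamma_n$. Two groups in one slice are distributed as independent uniform $\ell$-subsets conditioned to be disjoint. Given either subset, the other meets it with probability at most $\ell^2/c$. Hence the covariance of $\Xi_g$ and $\Xi_{g'}$ in the Frobenius inner product is at most $C_\ell c^{-1}\mathbb E\|\Xi_g\|_F^2$. Different slices are independent, so
$$\mathbb E\|\Gamma^Q-\mathbb E\Gamma^Q\|_F^2\le C_\ell n^{-2}\sum_i\|m_i\|^4\to0 .$$
For large $\ell$, the computation of Case 1 therefore applies to $Q$, with $1/\ell$ in place of $\alpha$. Letting $\ell\to\infty$, we obtain $K^\circ\succ0$ with high probability and $\mathcal M(K)\succeq\operatorname{diag}(M_j)-o_P(1)$.

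*Upper bound.* First let $\sigma>0$. Fix a unit $u\in\mathbb R^d$, and put $\beta=Vu$ and $\lambda_u=\sum_j\lambda_ju_j^2$. Let $g=a_1P\bar X\beta$, with $a_1$ evaluated at the root. Since $g=Pg$, every $\xi\in\mathbb R^n$ satisfies $\|P\xi\|^2\ge2g^\top\xi-\|g\|^2$. Thus
$$\xi^\top(\sigma I-P)\xi\le\sigma\|\xi-g/\sigma\|^2+(1-1/\sigma)\|g\|^2 .\tag{B.3}$$

Let $V_\perp$ be an orthonormal basis of $\mathcal S^\perp$, and consider the rows $(\beta^\top x_i-g_i/\sigma,\ V_\perp^\top x_i)$. Each is a projection of $x_i$ shifted by a constant. They satisfy (A.1) with $T_i=\sigma/n$ and $\omega_i=C(\kappa_i^{1/4}+g_i^2)$, because $\sum_ig_i^8\le C\sum_i\kappa_i$ by Jensen's inequality. Since $\bar X^\top P\bar X/n=\Gamma+o(1)$, their average second moment matrix is
$$\operatorname{diag}\big(1-2a_1\lambda_u/\sigma+a_1^2\lambda_u/\sigma^2,\ I\big)+o(1).$$
Apply Lemma 3 to these rows, with the first coordinate distinguished. The function $f=\mu+\sigma a_0$ is the same as before. With (B.3), this gives
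$$u^\top\mathcal M(K)u\le\mu+\sigma a_0\Big(1-\frac{2a_1\lambda_u}\sigma+\frac{a_1^2\lambda_u}{\sigma^2}\Big)+\Big(1-\frac1\sigma\Big)a_1^2\lambda_u+o_P(1).$$
Because $1+(a_0-1)/\sigma=a_0/a_1$, the right side equals $f-w\lambda_u+o_P(1)$. This matches the lower bound.

If $\sigma=0$, replace it by a small positive number, which increases $K$, and let that number tend to zero. Polarization now gives (E1). $\square$

### B.4. Proof of Corollary 1.

The case $\rho=0$ is Theorem 1. Let $\rho>0$. The $\hat\beta_j$ are $\widehat\Sigma$-orthogonal and $\widehat\Sigma$ is well conditioned, so their span is consistent exactly when all $d$ angles tend to zero. Since $\lambda_*<1$, Theorem 2(i) shows that this happens exactly when $\lambda_d=1$. The limit in (2) is always less than one. $\square$

## C. Proof of Theorem 3.

Put $\lambda=\lambda_d$, $\varepsilon=\rho_n+\sqrt{\rho_n\alpha_n}$ and $\Delta=(1-\alpha_n)\operatorname{diag}(\lambda_j)$. Let $Z=XV$ and $W=XV_\perp$. The matrix $W$ has $q=p-d$ columns of i.i.d. standard normal entries and is independent of $(Z,\mathcal Y)$. We have $\|\widehat\Sigma-I\|\to0$, and the $\hat\beta_j$ are the leading eigenvectors of the pair $(X^\top P_0X/n,\widehat\Sigma)$.

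**Step 1: the signal block.** We claim that
$$Z^\top P_0Z/n=\Delta+o_P(\lambda+\varepsilon),\qquad\rho_n\|P_0Z\|_F^2/n=O_P(\varepsilon(\lambda+\varepsilon)).\tag{C.1}$$
Write $Z=\bar Z+E$ with $\bar Z=\bar XV$. By (B3), $\bar Z^\top P_0\bar Z/n=\Delta+o_P(\lambda)$. The identity
$$P_0^2=(1-2\alpha_n)P_0+\alpha_n(1-\alpha_n)I\tag{C.2}$$
then gives $\|P_0\bar Z\|_F^2/n=O_P(\lambda+\alpha_n)$.

Let $b_i=\mathbb E[\|V^\top x_i\|^2\mid\mathcal Y]$. By Jensen's inequality and Gaussian tails, $\sum_ib_i^2=O_P(n)$ and $\max_ib_i=O_P(\log n)$. Therefore
$$n^{-2}\mathbb E[\|E^\top P_0E\|_F^2\mid\mathcal Y]\le2\alpha_nn^{-2}\sum_ib_i^2=O_P(\varepsilon^2/p),$$
$$n^{-2}\mathbb E[\|E^\top P_0\bar Z\|_F^2\mid\mathcal Y]=O_P\big(\rho_n(\lambda+\alpha_n)(\log n)/p\big)=o_P((\lambda+\varepsilon)^2).$$
This proves the first part of (C.1). The second part follows from the first and (C.2).

Now rotate $\mathbb R^n$, by a rotation depending only on $(Z,\mathcal Y)$, so that $P$ is diagonal and $Z$ vanishes outside a fixed set of $2d$ rows. This does not change the conditional law of $W$. Put $T=-P_0/(n\varepsilon)$. Its diagonal entries satisfy $|T_i|\le1/p$, $\sum_iT_i=0$ and $\sum_iT_i^2\le1/p$. So (A.1) holds for the rows of $W$.

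By passing to subsequences, it suffices to treat the following two cases.

**Step 2: $\lambda/\varepsilon\to\infty$.** Lemma 2 i), applied to $\pm T$ with $\psi=1/2$, gives $\|W^\top P_0W\|/n=O_P(\varepsilon)$. By (C.1), the conditional mean of $\|W^\top P_0Z\|_F^2/n^2$ is $o_P(\lambda^2)$. Thus $X^\top P_0X/n=V\Delta V^\top+o_P(\lambda)$, and the Davis–Kahan theorem gives consistency. Both terms in (3) tend to one.

**Step 3: $\lambda/\varepsilon$ is bounded.** We may assume that
$$(1-\alpha_n)\lambda_j/\varepsilon\to\delta_j,\qquad\rho_n/\varepsilon\to r,\qquad\rho_n\alpha_n(1-\alpha_n)/\varepsilon^2\to r'.$$
Here $r+r'>0$. We apply Lemma 4 with System II, $L=-X^\top TX$ and $S=\widehat\Sigma$. Since $\widehat\Sigma\to I$, monotonicity and continuity in $\nu$ allow us to verify (E1) and the trace limit for $K=\mu I+X^\top TX$, where $\mu=t+\nu$.

Let $\psi<1/r$, and put $\gamma=q\psi$ and $\varphi=\gamma/(n\varepsilon)$. Then $\varphi\to r\psi$ and $\alpha_n\varphi\to0$. Direct computation gives
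$$T(I+\gamma T)^{-1}=-\frac{\alpha_n(1-\alpha_n)\varphi I+P_0}{n\varepsilon\,(1+\alpha_n\varphi)(1-(1-\alpha_n)\varphi)} .$$
The trace of this matrix tends to $-r'\psi w$. By (C.1) and $Z^\top Z/n\to I$,
$$\mu I+Z^\top T(I+\gamma T)^{-1}Z\to\operatorname{diag}(f-w\delta_j).\tag{C.3}$$

Now let $\psi$ be the regular root. Let $Z_0,W_0,T_0$ be the restrictions to the $2d$ special rows, and write $K^\circ=K'+W_0^\top T_0W_0$. Removing these rows changes the trace above by $O(1/p)$. Lemma 3, with no distinguished coordinates, shows that $K'\succeq\eta I$ with high probability and that $q^{-1}\operatorname{tr}K'^{-1}\to\psi$.

As $W_0$ is independent of $K'$, we get $G:=W_0K'^{-1}W_0^\top=\gamma I+o_P(p)$. Lemma 5 then shows that $K^\circ\succ0$ with high probability and that its inverse has norm $O_P(1)$. Since $K^\circ-K'$ has bounded rank, $p^{-1}\operatorname{tr}(K^\circ)^{-1}\to\psi$. By the Woodbury identity,
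$$\mathcal M(K)=\mu I+Z_0^\top T_0(I+GT_0)^{-1}Z_0 .$$
With high probability, this differs from the left side of (C.3) by at most $C\|G-\gamma I\|\|TZ\|_F^2$. By (C.1), $\|TZ\|_F^2=O_P(1/p)$, so the difference is $o_P(1)$. This proves (E1), and also (E2) when $r'>0$.

If $r'=0$, then $H/p\to0$ and $t_*=r=1$. The $H\ge d$ nonzero singular values of $PW$ are all $\sqrt q(1+o_P(1))$ (Vershynin, 2010, Corollary 5.35), and $\alpha_n/\varepsilon\to0$. So the $d$-th eigenvalue of $L^\circ$ tends to one. Interlacing gives (E2).

Lemma 4 now yields
$$\cos^2\angle(\hat\beta_j,\mathcal S)\to\frac{(\delta_j^2-r')_+}{\delta_j(\delta_j+r)},$$
read as zero when $\delta_j=0$. This is also the limit of the fraction in (3). For $\delta_j>0$ that follows by continuity. For $\delta_j=0<r'$, the fraction is eventually zero. For $\delta_j=r'=0$, it is at most $\lambda_j/\rho_n\to0$. The limit is less than one, so SIR is inconsistent in this case. $\square$

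## D. Assisting lemmas.

**Lemma 5.** *Let $A\succ0$, $R=A^{-1}$ and $\gamma>0$. Suppose $YRY^\top\preceq\gamma I$, and let $T$ be symmetric with $I+\gamma T\succ0$. Then $A+Y^\top TY\succ0$ and*
$$(A+Y^\top TY)^{-1}\preceq R-RY^\top T(I+\gamma T)^{-1}YR .$$

*Proof.* The matrix $F=\gamma^{-1/2}YR^{1/2}$ is a contraction. Stack $F$ on $(I-F^\top F)^{1/2}$ to obtain an isometry $O$, and put $E=\operatorname{diag}(I+\gamma T,I)\succ0$. Then
$$O^\top EO=R^{1/2}(A+Y^\top TY)R^{1/2},\qquad O^\top E^{-1}O=I-\gamma F^\top T(I+\gamma T)^{-1}F .$$
The block inversion formula gives $(O^\top EO)^{-1}\preceq O^\top E^{-1}O$. Multiply by $R^{1/2}$ on both sides. $\square$

**Proof of Lemma 1.** Sorting by $y$ with random tie-breaking is sorting by $U$. Pass to a subsequence along which $g_n\to g$ in $L^2$. Let $G$ have rows $g_n(U_{(i)})$. Then
$$\frac{V^\top\Gamma_nV}{\operatorname{tr}\Lambda}=\frac{G^\top P_0G}{n(1-\alpha_n)},\qquad\frac{\|P_0\|}{1-\alpha_n}\le1 .$$
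Replace $g_n$ by a continuous function $g^\circ$ within $\eta$ of $g$ in $L^2$. By Markov's inequality, this changes the matrix above and its claimed limit by $O_P(\eta)$.

Since $\max_i|U_{(i)}-i/n|\to0$, the matrix built from $g^\circ$ is asymptotically a Riemann sum. If $H\to\infty$, it converges to $\int g^\circ g^{\circ\top}$. If $H$ is fixed, it converges to the same integral with $g^\circ$ replaced by its averages over the intervals $((h-1)/H,h/H]$. Let $\eta\to0$ and use $\mathbb Em(y)=0$. $\square$
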